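\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\wG}{\widehat{G}}
\newcommand{\pol}{\triangleright}

\title[On the Mackey property for metrizable groups]{On the Mackey property for metrizable groups and locally convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the metrizable Mackey groups: a metrizable locally quasi-convex abelian group $G$ is Mackey iff either $G$ is $g$-barrelled or every pointwise compact set $K$ of continuous characters of $G$ has a finite multiple $mK$. In particular, a connected metrizable locally quasi-convex group is Mackey iff it is $g$-barrelled. An arbitrary locally quasi-convex group is $g$-barrelled iff its product with every discrete group is Mackey. A quasibarrelled (for example, normed) space has a Mackey group topology iff it is barrelled, and a separable locally convex space has one iff its weak* dual has the convex compactness property. This solves a problem of Gabriyelyan for quasibarrelled spaces and for separable spaces.
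\end{abstract}

\maketitle

\section{Introduction}

By the Mackey--Arens theorem, among all locally convex topologies with a given dual there is a finest one, and a metrizable locally convex space always carries this topology. The corresponding questions for groups go back to Varopoulos \cite{Var}. Their present form is due to Chasco, Mart\'{\i}n-Peinador and Tarieladze \cite{CMT}; see the memoir \cite{AD} for the history of the subject. For an abelian topological group $G$, let $\wG$ be the group of its continuous characters with the topology of \emph{pointwise} convergence. A group topology on $G$ is \emph{compatible} if its group of continuous characters is $\wG$. The finest compatible locally quasi-convex topology, if it exists, is the \emph{Mackey topology} of $G$, and $G$ is a \emph{Mackey group} if this is its own topology (the remaining definitions are in Section \ref{sec-adm}). The group $G$ is \emph{$g$-barrelled} if every compact subset of $\wG$ is equicontinuous. For locally quasi-convex groups it is proved in \cite{CMT} that
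\[
{\mbox{complete}\atop\mbox{metrizable}} \;\Longrightarrow\; \mbox{$g$-barrelled} \;\Longrightarrow\; {\mbox{Mackey}\atop\mbox{group}} \;\Longrightarrow\; {\mbox{has a Mackey}\atop\mbox{topology}}.
\]
Au{\ss}enhofer \cite{Aus} and Gabriyelyan \cite{Gab-no} showed that the Mackey topology need not exist. Whether metrizability alone makes a group Mackey was a separate problem, and the answer turned out to depend on the group.

\begin{theorem} \label{t:known}
{\rm (i) (\cite{ABDM})} Every metrizable locally quasi-convex group of finite exponent is Mackey.

\smallskip
{\rm (ii) (\cite{DMT,AB})} The group of null sequences in the circle with the product topology, and the group $\ZZ$ with any non-discrete linear topology, are metrizable but not Mackey.
\end{theorem}

Further negative examples, among them the rationals and the Pr\"{u}fer groups, are collected in \cite{ABDM}. These results leave the basic question: Which metrizable locally quasi-convex groups are Mackey? Our main theorem answers it, with no restriction on the size or the algebraic structure of the group. For a set $K$ of characters and $m\in\NN=\{1,2,\dots\}$ we write $mK:=\{m\chi:\chi\in K\}$.

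\begin{theorem} \label{t:main}
A metrizable locally quasi-convex group $G$ is Mackey if and only if at least one of the following conditions holds:
\begin{enumerate}
\item[{\rm (a)}] $G$ is $g$-barrelled;
\item[{\rm (b)}] for every compact $K\subseteq \wG$ there is $m\in\NN$ such that $mK$ is finite.
\end{enumerate}
\end{theorem}

The new part is the necessity; the sufficiency of (b) is a mild extension of Theorem \ref{t:known}(i). Example \ref{exa} shows that (b) cannot be replaced by finiteness of the exponent.

\begin{corollary} \label{c:main}
Let $G$ and $H$ be metrizable locally quasi-convex groups.
\begin{enumerate}
\item[{\rm (i)}] If $G$ is connected or divisible, then $G$ is Mackey if and only if it is $g$-barrelled.
\item[{\rm (ii)}] If $G$ is precompact, then $G$ is Mackey if and only if it satisfies {\rm (b)}.
\item[{\rm (iii)}] $G\times H$ is Mackey if and only if both factors satisfy {\rm (a)} or both satisfy {\rm (b)}.
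\end{enumerate}
\end{corollary}

Thus a metrizable locally quasi-convex group $G$ is $g$-barrelled exactly when $G\times\ZZ$ is Mackey. If larger discrete factors are allowed, metrizability is not needed.

\begin{theorem} \label{t:product}
A locally quasi-convex group $G$ is $g$-barrelled if and only if $G\times D$ is Mackey for every discrete abelian group $D$.
\end{theorem}

A real locally convex space is a locally quasi-convex group. To avoid confusion with the Mackey vector topology $\tau(E,E')$, we shall speak of its Mackey \emph{group} topology. Barrelled spaces are Mackey groups \cite{CMT}. On the other hand, Gabriyelyan found metrizable spaces \cite{Gab-16} and then normed spaces \cite{Gab-normed} which are not, and he proved that $C_p(X)$ is a Mackey group only if it is barrelled \cite{Gab-Cp}. In \cite[Problem 4.3]{Gab-comp} he asked for a characterization of the Mackey groups within given classes of Mackey spaces. We show that the mere existence of a Mackey group topology is a completeness condition on the dual.

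\begin{theorem} \label{t:lcs}
Let a locally convex space $E$ have a Mackey group topology $\mu$, and let $K$ be a metrizable weak${}^\ast$ compact subset of $E'$. Then the polar $K^\circ$ is a $\mu$-neighborhood of zero, and the weak${}^\ast$ closed absolutely convex hull of $K$ is weak${}^\ast$ compact.
\end{theorem}

The next two corollaries solve Gabriyelyan's problem for every class that consists of quasibarrelled spaces or of separable spaces.

\begin{corollary} \label{c:quasi}
For a quasibarrelled space $E$ (for example, a normed, metrizable or bornological space, or a space $C_p(X)$) the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $E$ has a Mackey group topology;
\item[{\rm (ii)}] $E$ is a Mackey group;
\item[{\rm (iii)}] $E$ is barrelled.
\end{enumerate}
\end{corollary}

A locally convex space has the \emph{convex compactness property} if its compact subsets have compact closed absolutely convex hulls.

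\begin{corollary} \label{c:sep}
A separable locally convex space $E$ has a Mackey group topology if and only if its weak${}^\ast$ dual has the convex compactness property. In this case the Mackey group topology is $\tau(E,E')$ and is $g$-barrelled.
\end{corollary}

Our approach has a parallel in Gabriyelyan's work \cite{Gab-A} on Ascoli spaces, the spaces on which every compact set of continuous functions (in the compact-open topology) is equicontinuous. His key observation is that finitely many functionals cannot control an infinite independent sequence, since their common kernel is mapped onto the whole line by some term. He uses it to produce compact sets which are not equicontinuous \cite[Theorem 1.5 and Lemma 4.6]{Gab-A}. Being $g$-barrelled is an Ascoli property for characters, and Lemma \ref{l:kernel} resembles his observation. We use the freedom this lemma provides to interpolate. This yields a set of characters which is not equicontinuous, although uniform convergence on it creates no new continuous characters. The results of \cite{Gab-A} also give one more class in which the problem has a simple answer.

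\begin{corollary} \label{c:Ascoli}
A locally convex space which is Ascoli in its weak topology is a Mackey group if and only if it is barrelled.
\end{corollary}

Compatible topologies of uniform convergence on sparse sequences of characters were constructed for particular groups in \cite{AB,DMT,Aus,Gab-no}, and recently in \cite{Huang}. Proposition \ref{p:sequence} is an abstract form of that device. It does not require the sequence to converge, and this is what allows us to treat non-separable groups.

Section \ref{sec-adm} contains two criteria for uniform convergence on a set of characters to create no new continuous characters. The first is used in Section \ref{sec-metr} to prove Theorem \ref{t:main}, and the second in Section \ref{sec-last} to prove Theorems \ref{t:product} and \ref{t:lcs}.

\section{Admissible sets of characters} \label{sec-adm}

All groups are abelian and all vector spaces are real. Let $\TT=\IR/\ZZ$, let $\|t\|$ be the distance from $t\in\TT$ to $0$, and put $\TT_+:=\{t:\|t\|\leq 1/4\}$. A subset of $\TT$ is \emph{$\e$-dense} if every point of $\TT$ is at distance at most $\e$ from it. We denote by $G^\ast$ the compact group of all homomorphisms $G\to\TT$ with the pointwise topology, so that $\wG$ is a subgroup of $G^\ast$. For $A\subseteq G^\ast$ and $V\subseteq G$ put
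\[
p_A(g):=\sup_{\chi\in A}\|\chi(g)\|, \qquad V^\pol:=\{\chi\in G^\ast:\chi(V)\subseteq\TT_+\},
\]
where $p_\emptyset=0$. The set $V^\pol$ is compact. The function $p_A$ is a group seminorm, and $\tau_A$ denotes the group topology, possibly non-Hausdorff, which it defines. A Hausdorff group topology is \emph{locally quasi-convex} if it is generated by a family of seminorms of the form $p_A$; this is equivalent to the usual definition, see \cite{CMT}.

If $t,2t,\dots,kt\in\TT_+$, then $\|t\|\leq 1/(4k)$. We shall use three standard consequences of this fact. First, a character is continuous as soon as it maps some neighborhood of zero into $\TT_+$. Second, $A$ is equicontinuous iff $p_A$ is continuous iff $A\subseteq V^\pol$ for some neighborhood $V$ of zero. Third, for every $\tau_A$-continuous character $\xi$ there is $C>0$ such that
\begin{equation} \label{e:Lip}
\|\xi(g)\|\leq C\,p_A(g) \quad \mbox{for all } g\in G.
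\end{equation}
Indeed, if $\xi$ maps $\{p_A\leq\delta\}$ into $\TT_+$, one can take $C=1/(2\delta)$. Note also that closures, finite unions and finite sums of equicontinuous sets are equicontinuous.

\begin{definition} {\em
Let $G$ be a topological group. A set $A\subseteq\wG$ is \emph{admissible} if every $\tau_A$-continuous character of $G$ belongs to $\wG$.}
\end{definition}

The following lemma is known in various forms; we include its short proof.

\begin{lemma} \label{l:adm}
If a locally quasi-convex group $G$ has a Mackey topology $\mu$, then every admissible subset of $\wG$ is $\mu$-equicontinuous.
\end{lemma}

\begin{proof}
Let $A$ be admissible, and let $\nu$ be the locally quasi-convex topology generated by $p_A$ and all $p_{\{\chi\}}$ with $\chi\in\wG$. It suffices to show that $\nu$ is compatible, since then $\nu\leq\mu$.

A $\nu$-continuous character $\xi$ is continuous for $\tau_A\vee\tau_Y$ for some finite set $Y=\{\chi_1,\dots,\chi_n\}\subseteq\wG$. Put
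\[
\Phi:=(\chi_1,\dots,\chi_n,\xi):G\to\TT^n\times\TT, \qquad N:=\bigcap_{\delta>0}\overline{\Phi(\{p_A<\delta\})}.
\]
Then $N$ is a compact subgroup, and the continuity of $\xi$ for $\tau_A\vee\tau_Y$ shows that $(0,t)\in N$ only if $t=0$. Hence $N$ is the graph of a continuous character of a closed subgroup of $\TT^n$. Extend this character to $\TT^n$. We get integers $k_i$ such that $\lambda(z,t):=t-\sum_i k_iz_i$ vanishes on $N$. By compactness, $\lambda$ maps $\Phi(\{p_A<\delta\})$ into $\TT_+$ for some $\delta>0$. So $\xi-\sum_i k_i\chi_i$ is $\tau_A$-continuous and belongs to $\wG$. Therefore $\xi\in\wG$.
\end{proof}

The next lemma resembles the observation from \cite{Gab-A}. The common kernel is replaced by a set on which the given characters are small, and linear independence by the requirement that a multiple avoid a finite set.

\begin{lemma} \label{l:kernel}
Let $G$ be a group.
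\begin{enumerate}
\item[{\rm (i)}] If $W$ is a neighborhood of zero for a precompact (possibly non-Hausdorff) group topology on $G$, then $W^\pol$ is finite.
\item[{\rm (ii)}] For every finite $Y\subseteq G^\ast$ and every $\e>0$ there are $N\in\NN$ and a finite $S\subseteq G^\ast$ with the following property. Whenever $\chi\in G^\ast$ and $N\chi\not\in S$, there is a finite $F\subseteq G$ such that $p_Y\leq\e$ on $F$ and $\chi(F)$ is $\e$-dense in $\TT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a neighborhood $U$ of zero with $U+U+U+U\subseteq W$ and a finite set $X$ with $G=X+U$. Every $\psi\in W^\pol$ satisfies $\|\psi(g)\|\leq 1/16$ for $g\in U$. If $W^\pol$ were infinite, two distinct members $\psi,\psi'$ would differ by at most $1/8$ at each point of $X$. Then $(\psi-\psi')(G)\subseteq\TT_+$, so $\psi=\psi'$, a contradiction.

(ii) Take an integer $n>1/\e$ and put $N:=n!$ and $Q:=\{t\in\TT:\|Nt\|\geq 1/4\}$. Each $t\in Q$ has order greater than $n$, possibly infinite, so finitely many positive multiples of $t$ form a $(1/n)$-dense set. The same multiples of any point close enough to $t$ form an $\e$-dense set. As $Q$ is compact, there is $M\in\NN$ such that $\{t,2t,\dots,Mt\}$ is $\e$-dense for every $t\in Q$.

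Put $W:=\{p_Y\leq\e/M\}$ and $S:=W^\pol$. The topology $\tau_Y$ is precompact, so $S$ is finite by (i). If $N\chi\not\in S$, then $\chi(g)\in Q$ for some $g\in W$, and $F:=\{g,2g,\dots,Mg\}$ has the required properties.
\end{proof}

Let us call a sequence $(\chi_k)_{k\in\w}$ in $\wG$ \emph{tame} if the seminorm $g\mapsto\limsup_k\|\chi_k(g)\|$ is continuous on $G$. If all cluster points of the sequence in the compact group $G^\ast$ lie in a set $A$, then this seminorm is at most $p_A$. So a sequence whose cluster points form an equicontinuous set is tame. Our first criterion is the following.

\begin{proposition} \label{p:sequence}
Let $(b_j)_{j\in\w}$ be a tame sequence in $\wG$. Assume that there are finite sets $F_j\subseteq G$, $j\in\w$, such that
\begin{enumerate}
\item[{\rm (i)}] $b_j(F_j)$ is $2^{-j}$-dense in $\TT$;
\item[{\rm (ii)}] $\|b_i(g)\|\leq 2^{-j}$ for all $g\in F_j$ and all $i\neq j$.
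\end{enumerate}
Then $B:=\{b_j:j\in\w\}$ is admissible.
\end{proposition}

\begin{proof}
Suppose that a $\tau_B$-continuous character $\xi$ is not continuous on $G$. By (\ref{e:Lip}), $\|\xi(g)\|\leq Cp_B(g)$ for some $C>0$ and all $g$. Fix an integer $M>4C$ and put $\gamma:=1/(4M^2)$.

We claim that for every $n$ with $2^{1-n}\leq\gamma$ there are $J\geq n$ and $h\in G$ such that
\begin{equation} \label{e:hump}
\|b_i(h)\|\leq
\begin{cases}
\frac{1}{2M}+\gamma & \mbox{if } n\leq i\leq J,\\
\gamma & \mbox{otherwise,}
\end{cases}
\qquad\mbox{and}\qquad \|\xi(h)\|\geq\frac{1}{8M}.
\end{equation}
By tameness, the set
\[
\Big\{g\in G:\ \limsup_i\|b_i(g)\|<\gamma \ \mbox{ and } \ \|b_i(g)\|<\gamma \mbox{ for all } i<n\Big\}
\]
is a neighborhood of zero. It therefore contains an element $g$ with $\|\xi(g)\|>1/4$. Take $J\geq n$ such that $\|b_i(g)\|<\gamma$ for all $i>J$. For $n\leq j\leq J$ choose $t_j\in\TT$ and then, by (i), $g_j\in F_j$ such that
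\[
Mt_j=b_j(g),\qquad \|t_j\|\leq\frac{1}{2M},\qquad \|b_j(g_j)-t_j\|\leq 2^{-j}.
\]
Put $t_i:=0$ for all other $i$, and let $h:=g_n+\dots+g_J$. By (ii),
\[
\|b_i(h)-t_i\|\leq\sum_{j=n}^J2^{-j}\leq\gamma \quad\mbox{for every } i\in\w,
\]
which gives the first part of (\ref{e:hump}). Also $\|b_i(g)-Mt_i\|\leq\gamma$ for every $i$, and hence $p_B(g-Mh)\leq(M+1)\gamma$. Consequently,
\[
M\|\xi(h)\|\geq\|\xi(Mh)\|\geq\frac14-C(M+1)\gamma\geq\frac14-\frac{M+1}{16M}\geq\frac18 ,
\]
and the claim follows.

Apply the claim $2M$ times to obtain $h_1,\dots,h_{2M}$ whose intervals $[n,J]$ are pairwise disjoint. Changing the signs of some $h_r$, we may assume that $\xi(h_r)=\theta_r+\ZZ$ with $1/(8M)\leq\theta_r\leq 1/2$. For every $r\leq 2M$, (\ref{e:hump}) gives
\[
p_B(h_1+\dots+h_r)\leq\frac{1}{2M}+2M\gamma=\frac1M .
\]
Thus the real number $s_r:=\theta_1+\dots+\theta_r$ is at distance at most $C/M<1/4$ from $\ZZ$, and so $s_r\not\in[1/4,3/4]$. Since $s_0=0$ and each step is at most $1/2$, induction shows that $s_r<1/4$ for all $r$. But $s_{2M}\geq 2M/(8M)=1/4$, a contradiction.
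\end{proof}

For a compact space $Z$, the group $C(Z,\TT)$ carries the uniform norm $\|\cdot\|_\infty$. The second criterion rests on the known description of its characters for zero-dimensional $Z$ (cf.\ \cite{Pes}), which we recall in the course of the proof.

\begin{proposition} \label{p:Kronecker}
Let $Z$ be a zero-dimensional compact space and let $a:Z\to\wG$ be continuous. Define $T:G\to C(Z,\TT)$ by $T(g)(z):=a(z)(g)$. If $T(G)$ is dense, then $a(Z)$ is admissible.
\end{proposition}

\begin{proof}
Let $\xi$ be a $\tau_{a(Z)}$-continuous character. Since $p_{a(Z)}(g)=\|T(g)\|_\infty$, (\ref{e:Lip}) and the density of $T(G)$ give $\xi=\eta\circ T$, where $\eta$ is a character of $C(Z,\TT)$ with $\|\eta(f)\|\leq C\|f\|_\infty$ for all $f$.

For each clopen $U\subseteq Z$ there is an integer $k(U)$ such that $\eta(t\mathbf{1}_U)=k(U)t$ for all $t\in\TT$. The function $k$ is finitely additive. If $U_1,\dots,U_r$ are disjoint, then evaluating $\eta$ at $\sum_i\pm t\mathbf{1}_{U_i}$, with suitable signs and small $t\neq 0$, gives $\sum_i|k(U_i)|\leq C$. Hence there are only finitely many points $z_1,\dots,z_r$ each of whose neighborhoods contains a clopen set $U$ with $k(U)\neq0$. By compactness, $k$ vanishes on every clopen set which misses these points. So there are integers $k_i$ such that $\eta(f)=\sum_ik_if(z_i)$ for all locally constant $f$, and then, by density, for all $f$. Therefore $\xi=\sum_ik_ia(z_i)\in\wG$.
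\end{proof}

\section{A characterization of metrizable Mackey groups} \label{sec-metr}

Throughout this section $G$ is a metrizable locally quasi-convex group and $\{V_n\}_{n\in\w}$ is a decreasing base of neighborhoods of zero. The compact sets $V_n^\pol$ increase and cover $\wG$, and a set is equicontinuous iff it is contained in one of them.

Let $\II$ be an \emph{ideal} on $\wG$, that is, a family containing $\emptyset$ and closed under subsets and finite unions. We say that a sequence $(\chi_k)$ \emph{leaves} $\II$ if $\{k:\chi_k\in A\}$ is finite for every $A\in\II$. We need two ideals:
\[
\mathcal{E}:=\{A\subseteq\wG: A\mbox{ is equicontinuous}\},
\]
\[
\mathcal{F}:=\{A\subseteq\wG: mA \mbox{ is finite for some } m\in\NN\}.
\]
Observe that if
\begin{equation} \label{e:fact}
k!\,\chi_k\neq k!\,\chi_i \quad\mbox{whenever } i<k,
\end{equation}
then for each $m$ the characters $m\chi_k$, $k\geq m$, are pairwise distinct. In particular, $(\chi_k)$ leaves $\mathcal{F}$.

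A compact subset of $\wG$ need not contain non-trivial convergent sequences. The next lemma provides tame sequences in their place.

\begin{lemma} \label{l:local}
Let $\II$ be an ideal on $\wG$ and let $K\subseteq\wG$ be a compact set with $K\not\in\II$. Then there is $K'\subseteq K$ such that $K'\not\in\II$ and every sequence in $K'$ which leaves $\II$ is tame.
\end{lemma}

\begin{proof}
Let $P$ be the set of points of $K$ which have no neighborhood in $K$ belonging to $\II$. It is closed, and it is nonempty because $K$ is compact and $K\not\in\II$. By the Baire theorem, some $P\cap V_n^\pol$ has nonempty interior in $P$. So some point of $P$ has a closed neighborhood $K'$ in $K$ with $K'\cap P\subseteq V_n^\pol$. By the definition of $P$ we have $K'\not\in\II$. If a sequence in $K'$ leaves $\II$, then all its cluster points lie in $K'\cap P$. This set is equicontinuous, so the sequence is tame.
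\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
{\em Necessity.} Assume that both (a) and (b) fail, so that there are compact sets $K\not\in\mathcal{E}$ and $L\not\in\mathcal{F}$. We construct an admissible set which is not equicontinuous. By Lemma \ref{l:adm} this will show that $G$ is not Mackey.

\smallskip
{\em Step 1. There is a tame sequence $(d_k)$ which leaves both $\mathcal{E}$ and $\mathcal{F}$.}

Let $K'$ and $L'$ be given by Lemma \ref{l:local} for the pairs $(\mathcal{E},K)$ and $(\mathcal{F},L)$. Choose $c_k\in K'\setminus V_k^\pol$. Then $(c_k)$ leaves $\mathcal{E}$, and hence is tame. Since $k!L'$ is infinite for every $k$, there is a sequence $(w_k)$ in $L'$ satisfying (\ref{e:fact}). It leaves $\mathcal{F}$, and hence is tame.

If $(w_k)$ leaves $\mathcal{E}$, put $d_k:=w_k$. Otherwise there is an infinite $I\subseteq\w$ such that $W:=\{w_l:l\in I\}$ is equicontinuous. Every set $k!W$ is infinite, so we can choose inductively $d_k\in c_k+W$ satisfying (\ref{e:fact}). This sequence leaves $\mathcal{F}$. It leaves $\mathcal{E}$, because $d_k\in A$ implies $c_k\in A-W$, and $A-W\in\mathcal{E}$ whenever $A\in\mathcal{E}$. It is tame, because
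\[
\limsup_k\|d_k(g)\|\leq\limsup_k\|c_k(g)\|+p_W(g).
\]

\smallskip
{\em Step 2. There are $b_j\in\wG$ and finite sets $F_j\subseteq G$, $j\in\w$, such that}
\begin{enumerate}
\item[(1)] $b_j=d_k-d_l$ for some $k,l\geq j$;
\item[(2)] $b_j\not\in V_j^\pol$;
\item[(3)] $\|b_j(g)\|\leq2^{-j}$ for all $g\in\bigcup_{i<j}F_i$;
\item[(4)] $b_j(F_j)$ is $2^{-j}$-dense, and $\|b_i(g)\|\leq2^{-j}$ for all $g\in F_j$ and $i<j$.
\end{enumerate}

Assume that $b_i$ and $F_i$ have been chosen for $i<j$. Let $N$ and $S$ be given by Lemma \ref{l:kernel}(ii) for $Y=\{b_i:i<j\}$ and $\e=2^{-j}$. The set $F:=\bigcup_{i<j}F_i$ is finite and $\TT^F$ is compact, so there is an infinite set $I_j$ of integers $\geq j$ such that
\[
\|d_k(g)-d_l(g)\|\leq2^{-j}\quad\mbox{for all } k,l\in I_j \mbox{ and } g\in F.
\]
Fix $l\in I_j$. The set $d_l+V_j^\pol$ belongs to $\mathcal{E}$, and $\{\chi\in\wG:N\chi\in Nd_l+S\}$ belongs to $\mathcal{F}$. By Step 1, there is $k\in I_j$ such that $d_k$ lies in neither set. Then $b_j:=d_k-d_l$ satisfies (1)--(3), and $Nb_j\not\in S$. Now Lemma \ref{l:kernel}(ii) gives a set $F_j$ satisfying (4).

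\smallskip
{\em Step 3.} By (1), $\limsup_j\|b_j(g)\|\leq2\limsup_k\|d_k(g)\|$ for every $g$, so $(b_j)$ is tame. By (3) and (4), the hypotheses of Proposition \ref{p:sequence} hold. Hence $\{b_j:j\in\w\}$ is admissible. By (2), it is not equicontinuous.

\smallskip
{\em Sufficiency.} Let $\nu$ be a compatible locally quasi-convex topology and let $A$ be a $\nu$-equicontinuous set. We have to show that $A\in\mathcal{E}$. The closure of $A$ in $G^\ast$ is $\nu$-equicontinuous, so it is a compact subset of $\wG$. In case (a) this finishes the proof.

In case (b) we use a Baire category argument, cf.\ \cite{Var,ABDM}. Choose $m\in\NN$ and a finite $X\subseteq A$ with $mX=mA$. Then
\[
A\subseteq X+A_0,\quad\mbox{where } A_0:=\{\chi\in A-A:m\chi=0\}.
\]
The set $A_0$ is $\nu$-equicontinuous and its members take values in a fixed finite subgroup of $\TT$. So $U:=\{g:p_{A_0}(g)=0\}$ is a $\nu$-open subgroup. Its annihilator $U^\perp\subseteq G^\ast$ is a compact group of $\nu$-continuous characters, and therefore $U^\perp\subseteq\wG=\bigcup_nV_n^\pol$. By the Baire theorem, some $U^\perp\cap V_n^\pol$ has nonempty interior in $U^\perp$. Finitely many translates of this set cover $U^\perp$, so $U^\perp\in\mathcal{E}$. Since $A\subseteq X+U^\perp$, we obtain $A\in\mathcal{E}$.
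\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
(i) Here $\wG$ is torsion-free. So (b) says that all compact subsets of $\wG$ are finite, which implies (a).

(ii) Equicontinuous sets are finite by Lemma \ref{l:kernel}(i), so (a) implies (b).

(iii) The space of continuous characters of $G\times H$ is $\wG\times\widehat{H}$, and each of its compact subsets lies in a product of compact sets. Hence each of the conditions (a) and (b) holds for $G\times H$ iff it holds for both factors.
\end{proof}

\begin{example} \label{exa} {\em
For a prime $p$, let $B_p$ be the direct sum of countably many copies of $\ZZ/p\ZZ$ with the product topology. It satisfies (b). It is not $g$-barrelled, since it is precompact and its coordinate characters form an infinite null sequence. By Corollary \ref{c:main}, $\TT\times B_p$ is Mackey, whereas $\IR\times B_p$ is not.

The number $m$ in (b) may have to depend on $K$. Let $G:=\prod_pB_p$, and suppose that a compact $K\subseteq\wG$ is non-trivial on infinitely many factors. For each such $p$ choose $x_p\in B_p$ at which some member of $K$ does not vanish. The group $\prod_p\langle x_p\rangle$ is compact metrizable, hence $g$-barrelled, so the members of $K$ have only finitely many restrictions to it. Each restriction vanishes at almost all $x_p$, a contradiction. Thus $G$ satisfies (b) and is Mackey. However, no subgroup $mG=\prod_{p\nmid m}B_p$ is $g$-barrelled or of finite exponent.}
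\end{example}

\section{Proofs of Theorems \ref{t:product} and \ref{t:lcs}} \label{sec-last}

Both proofs perturb a compact set of characters so that Proposition \ref{p:Kronecker} applies to it. The perturbation comes from a direct factor, which is a discrete group in the first proof and a line in the second.

\begin{proof}[Proof of Theorem \ref{t:product}]
Discrete groups are $g$-barrelled, and so is a product of two $g$-barrelled groups. So if $G$ is $g$-barrelled, then $G\times D$ is Mackey.

Conversely, let $K\subseteq\wG$ be compact and nonempty. Take a continuous surjection $\pi:Z\to K$ from a zero-dimensional compact space, for instance the Stone--\v{C}ech compactification of the discrete set $K$. Let $D$ be the discrete group of all locally constant maps $Z\to\TT$, and define continuous characters of $G\times D$ by
\[
a(z)(g,d):=\pi(z)(g)+d(z),\qquad z\in Z.
\]
The map $a$ is continuous. In the notation of Proposition \ref{p:Kronecker} we have $T(0,d)=d$, so $T$ has dense range and $a(Z)$ is admissible. As $G\times D$ is Mackey, $a(Z)$ is equicontinuous by Lemma \ref{l:adm}. Restricting to $G$, we see that $K$ is equicontinuous.
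\end{proof}

Let $E$ be a locally convex space. The map $u\mapsto u \bmod 1$ is a bijection of $E'$ onto $\widehat{E}$ \cite{Smith}, and it is continuous for the weak${}^\ast$ topology. We use it to regard functionals as characters. The same map is injective on the algebraic dual of $E$, since an integer-valued linear functional is zero.

We also need the existence of a Kronecker set on the line \cite[Theorem 5.2.2]{Rud}: \emph{there is a set $\Lambda\subseteq\IR$ homeomorphic to the Cantor set such that the functions $\lambda\mapsto s\lambda \bmod 1$, $s\in\IR$, are dense in $C(\Lambda,\TT)$.}

\begin{proof}[Proof of Theorem \ref{t:lcs}]
We may assume that $E\neq\{0\}$ and $K\neq\emptyset$. Choose $e\in E$ and $u_0\in E'$ with $u_0(e)=1$. The set $K_1:=[-1,1]\cdot K$ is a continuous image of $[-1,1]\times K$, so it is weak${}^\ast$ compact and metrizable. Hence there is a continuous surjection $\pi:\Lambda\to K_1$. Define a weak${}^\ast$ continuous map $a:\Lambda\to E'$ by
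\[
a(\lambda):=\pi(\lambda)+\big(\lambda-\pi(\lambda)(e)\big)u_0 .
\]
Then $a(\lambda)(se)=s\lambda$ for all $s\in\IR$. By the choice of $\Lambda$, the map $T$ of Proposition \ref{p:Kronecker} sends the line $\IR e$ onto a dense subset of $C(\Lambda,\TT)$. So $a(\Lambda)$ is admissible, and $p_{a(\Lambda)}$ is $\mu$-continuous by Lemma \ref{l:adm}.

Put $r:=\max_{\lambda\in\Lambda}|\lambda-\pi(\lambda)(e)|$. Then
\[
p_{K_1}(x)\leq p_{a(\Lambda)}(x)+r|u_0(x)| \quad\mbox{for all } x\in E.
\]
Since $\mu$ is finer than the topology of $E$, the seminorm $p_{K_1}$ is $\mu$-continuous. A real number $t$ satisfies $\|st\|\leq1/4$ for all $s\in[-1,1]$ iff $|t|\leq1/4$. Thus $\frac14K^\circ=\{p_{K_1}\leq1/4\}$, and so $K^\circ$ is a $\mu$-neighborhood of zero.

Let $P$ be the set of all linear functionals $u$ on $E$ with $|u|\leq1$ on $K^\circ$. It is absolutely convex and contains $K$, and it is pointwise compact because $K^\circ$ is absorbing. For $u\in P$, the character $u \bmod 1$ maps $\frac14K^\circ$ into $\TT_+$ and so is $\mu$-continuous. As $\mu$ is compatible, $u\in E'$. Hence $P$ is a weak${}^\ast$ compact absolutely convex subset of $E'$ containing $K$.
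\end{proof}

For the converse implications we use the following known fact, cf.\ \cite{CMT}.

\begin{lemma} \label{l:compact}
Every compact subset $K$ of $\widehat{E}$ is weak${}^\ast$ compact. Consequently, a barrelled space is $g$-barrelled, and if the weak${}^\ast$ dual of $E$ has the convex compactness property, then $(E,\tau(E,E'))$ is $g$-barrelled.
\end{lemma}

\begin{proof}
For $x\in E$, the characters $s\mapsto su(x) \bmod 1$, $u\in K$, form a compact subset of $\widehat{\IR}$. It is equicontinuous since $\IR$ is $g$-barrelled, so $\{u(x):u\in K\}$ is bounded. Hence the pointwise closure of $K$ in the algebraic dual is compact. The continuous injection $u\mapsto u \bmod 1$ maps this closure into $K$, because $K$ is closed in the group of all characters. So $K$ is weak${}^\ast$ compact. The other assertions follow from the Banach--Steinhaus theorem and the definition of $\tau(E,E')$.
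\end{proof}

\begin{proof}[Proof of Corollary \ref{c:quasi}]
The implication (iii)$\Rightarrow$(ii) follows from Lemma \ref{l:compact}, and (ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iii) Since $E$ is quasibarrelled, it suffices to show that every weak${}^\ast$ bounded set $A\subseteq E'$ is strongly bounded. If not, there are a bounded $X\subseteq E$ and $y_n\in A$, $n\in\NN$, with $\sup_{x\in X}|y_n(x)|\geq n^2$. As in the proof of \cite[Theorem 1.5]{Gab-A}, consider the weak${}^\ast$ compact set $K:=\{0\}\cup\{y_n/n:n\in\NN\}$. By Theorem \ref{t:lcs}, $K$ lies in a weak${}^\ast$ compact absolutely convex set. Such sets are strongly bounded by the Banach--Mackey theorem (see \cite{Jar}). This contradicts $\sup_{x\in X}|y_n(x)/n|\geq n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sep}]
Since $E$ is separable, all weak${}^\ast$ compact subsets of $E'$ are metrizable, and Theorem \ref{t:lcs} gives the necessity. Conversely, assume the convex compactness property. Then $\tau(E,E')$ is $g$-barrelled by Lemma \ref{l:compact}. It is also compatible, so it is the Mackey group topology of $E$.
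\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Ascoli}]
If $E$ is a Mackey group, then every weak${}^\ast$ null sequence in $E'$ is equicontinuous by Theorem \ref{t:lcs}; that is, $E$ is $c_0$-barrelled. By \cite[Corollary 1.7]{Gab-A}, a $c_0$-barrelled space which is Ascoli in its weak topology is barrelled. The converse follows from Lemma \ref{l:compact}.
\end{proof}

Quasibarrelledness cannot be omitted from Corollary \ref{c:quasi}. By Krein's theorem, $\ell_1$ with its weak topology has the convex compactness property, so $(\ell_\infty,\tau(\ell_\infty,\ell_1))$ is a Mackey group. It is not barrelled, because the unit ball of $\ell_1$ is not weakly compact. Our results do not decide whether separability can be omitted from Corollary \ref{c:sep}: Is every locally convex space which is a Mackey group $g$-barrelled?

\end{document}
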